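# A finite test for the negative Fuchs indices

Claude

*Autonomous unpublished manuscript*

*Abstract.* A family of movable poles with negative Fuchs indices generates infinitely many no-log conditions, and the Fuchsian perturbative method has no stopping rule. For polynomial ordinary differential equations of any order, we give a finite necessary and sufficient condition for all solutions near such a family to have only poles. When it holds, the no-log conditions hold at every order. One descending series must be a rational function, and its poles must lead, step by step, to principal families which pass the classical test. Residue formulae bound the degree of this function, and so turn the criterion into an algorithm, in two cases: no principal family has the index 1, or the poles are simple and the principal residues lie in a half-plane.

&nbsp;

The Fuchsian perturbative method [1, 2], reviewed by Conte [3], draws necessary conditions for the Painlevé property (PP) from the negative Fuchs indices. There is one set of conditions for each perturbation order $n$. A violation may come late ($n=7$ for an equation of Bureau [3]), and success up to some order says nothing about the next one. The difficulty is typical. A polynomial equation with the PP, of order greater than three and with leading terms of degree greater than two, always has a negative index other than $-1$ [4].

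Such families are known to be confluences of ordinary poles for the KdV hierarchy [5] and for classes of integrable systems [6, 7], and Chiba [8] constructs them from a commuting vector field. These works start from an integrable structure. Without one, Hu and Yan [9] regularize the principal families only. Sobolevsky [10] proves that, if all movable singularities are poles, then principal poles occur near any given pole. Series in descending powers go back to Chazy, see the discussion in [11]. We know of no finite criterion in the literature.

We give such a criterion (Theorem 1), count the poles which merge (Theorem 2), and obtain a terminating algorithm under an explicit hypothesis on the principal families (Theorem 3). No integrability is assumed.

## 1. Examples to be decided

Consider the three equations

$$u''''=18uu''+9u'^2-24u^3+\cdots, \tag{1}$$

$$u''''=10u^2u''+10uu'^2-6u^5+\cdots, \tag{2}$$

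$$u'''=2uu''-3u'^2+\frac{4}{36-k^2}(6u'-u^2)^2,\qquad k=7,8,\dots \tag{3}$$

The dots stand for arbitrary nondominant polynomial terms with analytic coefficients. Equation (1) is the class F-VI of Cosgrove [12], (2) contains the fourth order member of the second Painlevé hierarchy, and (3) is the class XII of Chazy [13]. Their families $u\sim r(x-x_0)^{-B}$ are as follows.

| equation | $B$ | $r$ | Fuchs indices |
|---|---|---|---|
| (1) | 2 | $1$ | $-1,3,4,8$ |
| | | $5$ | $-5,-1,8,12$ |
| (2) | 1 | $\pm1$ | $-1,2,3,6$ |
| | | $\pm2$ | $-3,-1,6,8$ |
| (3) | 1 | $(k-6)/2$ | $-1,1,k$ |
| | | $-(k+6)/2$ | $-k,-1,1$ |
| | | $-6$ | $-3,-2,-1$ |

For (1) and (2), suppose that the dots have been chosen so that the families with only one negative index pass the classical test. Can the other families impose a new condition at some high order? No finite run of the perturbative method excludes it.

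Equation (3) has a single valued general solution with a movable natural boundary [13]. It satisfies every no-log condition, so the perturbative method never detects its nonpolar singularities.

Both questions are answered in section 5.

## 2. Basic definitions and lemmas

We consider

$$u^{(N)}=K(x,u,u',\dots,u^{(N-1)}),\qquad N\ge2, \tag{4}$$

where $K$ is a polynomial in $u$ and its derivatives, with coefficients holomorphic near $x_0$. Fix $B\in\{1,2\}$ and give $u^{(k)}$ the weight $k+B$. We assume that no monomial of $K$ has weight above $N+B$, and we denote by $\hat K$ the part of weight $N+B$. It contains no linear term. Every nonlinear polynomial equation with the PP is of this type with $\hat K\not\equiv0$, by [14, Theorem 4] as restated in [4]. This fact is not used in the proofs.

Painlevé's substitution $x=x_1+\alpha X$, $u=\alpha^{-B}U$ gives

$$U^{(N)}=\hat K(x_1,U,\dots,U^{(N-1)})+O(\alpha), \tag{5}$$

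an equation holomorphic in $(x_1,\alpha)$. Its value at $(x_0,0)$ is the *simplified equation*.

*Definition.* A *family* is a number $r\ne0$ such that $rX^{-B}$ solves the simplified equation. Its *indices* are the numbers $j$ such that $X^{j-B}$ solves the equation linearized at $rX^{-B}$.

The families are the nonzero roots of a polynomial $H$ of degree at most $1+N/B$, with $H(0)=0$ and $H'(0)\neq0$. The indices are the roots of a monic polynomial $R(j)$ of degree $N$, with $R(-1)=0$ and $R(0)=H'(r)$.

A family is *admissible* if its indices $j_1<\dots<j_N$ are distinct nonzero integers. An admissible family is *principal* if $j_1=-1$, and *secondary* otherwise.

An admissible family is a simple root of $H$, so it continues to a family $r(x_1)$ at nearby points. A principal family satisfies the *classical conditions* if, for all $x_1$ near $x_0$, the indices of $r(x_1)$ are unchanged and (4) has a formal Laurent solution $r(x_1)(x-x_1)^{-B}+\cdots$ with arbitrary coefficients at the $N-1$ positive indices. This is the test of Kowalevski and Gambier, a finite computation.

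Let $U(X,p)$, $p=(x_1,\alpha,c)$, be the solution of (5) with Cauchy data $c\in\mathbb C^N$ at $X=1$. Let $p_r=(x_0,0,c_r)$ be the parameter of $rX^{-B}$. By Poincaré's theorem there is a polydisc $P_r$ centred at $p_r$ such that $U$ is holomorphic for

$$p\in P_r,\qquad \tfrac12<|X|<2,\qquad |\arg X|<3\pi .$$

*Definition.* The family $r$ is *polar* if $U(\cdot,p)$ extends to a meromorphic function in $|X|<2$ for every $p\in P_r$.

In other words, every solution of (4) which is close to the leading term on a small circle has only poles inside that circle.

The first lemma is a form of the extension theorem of E. E. Levi. A related decomposition of the general solution is used in [10].

**Lemma 1.** *Suppose that $U(\cdot,p)$ is meromorphic in $|X|<2$ for all $p$ in some nonempty open subset of $P_r$. Then $r$ is polar. Moreover $U=g/\tau$, where $g$ is holomorphic on $\{|X|<2\}\times P_r$ and $\tau$ is a monic polynomial in $X$ with coefficients holomorphic on $P_r$. Outside a proper analytic subset of $P_r$, $\tau$ is the exact denominator of $U$.*

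*Proof.* The difference $U(e^{2\pi i}X,p)-U(X,p)$ vanishes for $p$ in an open set, hence on $P_r$. So $U$ has a Laurent expansion in the annulus. Let $h_k(p)$ be its coefficient of $X^{-k-1}$, $k\geq0$.

By Kronecker's theorem [15], $U(\cdot,p)$ extends with poles of total multiplicity $\delta$ if and only if the Hankel matrix $(h_{k+l}(p))$ has rank $\delta$. In that case the leading $\delta\times\delta$ minor is nonzero.

The sets on which the rank is at most $0,1,2,\dots$ are analytic, and their union contains an open set. By Baire's theorem one of them is $P_r$. Let $\delta$ be the largest rank on $P_r$.

Where the leading $\delta\times\delta$ minor is nonzero, Cramer's rule gives a monic denominator $\tau$ of degree $\delta$ which depends holomorphically on $p$. Its roots lie in $|X|\le\frac12$, so its coefficients are bounded and extend holomorphically to $P_r$. By continuity, $\tau U$ has no negative powers for any $p$. ∎

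Hence neither polarity nor the degree $\delta(r)$ of $\tau$ depends on the choice of $P_r$. Since $U(X,p_r)=rX^{-B}$, we have $\delta(r)\ge B$.

The lemma also applies whenever (4) has only movable poles, by taking the open set $\alpha\ne0$. *For such an equation every family is polar.*

**Lemma 2.** *Suppose that $U(\cdot,p)$ is single valued in the annulus for all $p\in P_r$, as it is when $r$ is polar.*

*(a) The family $r$ is admissible. There is a convergent series $\Phi(y_1,\dots,y_N,z)$, with $\Phi(0)=r$ and $\partial_{y_k}\Phi(0)=1$, such that*

$$U=X^{-B}\,\Phi(C_1X^{j_1},\dots,C_NX^{j_N},\alpha X) \tag{6}$$

*solves (5) at $x_1=x_0$ wherever the arguments of $\Phi$ are small.*

*(b) The Fuchsian perturbative method meets no obstruction at any order.*

*(c) If $r$ is principal, it satisfies the classical conditions.*

*Proof.* (a) Put $w_k=X^{B+k}U^{(k)}$, $z=\alpha X$ and $t=\log X$. Then (5) becomes the autonomous system

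$$\dot w_k=(B+k)w_k+w_{k+1}\quad(0\le k<N),\qquad \dot z=z, \tag{7}$$

where $w_N$ stands for $\hat K(x_1,w)+O(z)$. Its equilibria lie in $z=0$ and correspond to the roots of $H$, so they are finite in number.

Take $x_1=x_0$ and move the equilibrium $(c_r,0)$ to the origin. Let $A$ be the linear part and $\phi_t$ the flow. The eigenvalues of the restriction $A_0$ of $A$ to $z=0$ are the indices.

The hypothesis says that $\phi_{2\pi i}$ is the identity. Thus $e^{2\pi iA}=I$, and $A$ is diagonalizable with integer eigenvalues. The Cartan–Bochner average

$$\Psi=\frac1{2\pi}\int_0^{2\pi}e^{-i\theta A}\phi_{i\theta}\,d\theta$$

is tangent to the identity, preserves $z$, and satisfies $\Psi\circ\phi_{i\theta}=e^{i\theta A}\Psi$. It therefore linearizes (7).

A zero eigenvalue would now give a curve of equilibria, which is impossible. By the form of (7), an eigenvector of $A_0$ is determined by its component $w_0$, so the indices are distinct and this component is nonzero. Expressing $w_0$ in suitably normalized eigencoordinates $(y,z)$ gives $\Phi$.

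(b) With $\chi=x-x_0$, the solution (6) reads $u=\chi^{-B}\Phi(C_k\chi^{j_k},\chi)$. Put $C_k=\sum_n\varepsilon^nC_{k,n}$, with $C_{k,0}=0$ when $j_k<0$. The coefficient of $\varepsilon^n$ in $u$ is then a Laurent series without logarithms, which is $O(\chi^{nj_1-B})$.

At order zero, the coefficient of $\chi^{j_k-B}$ for $j_k>0$ is $C_{k,0}$ plus a polynomial in the earlier constants, so it is arbitrary. At order $n\ge1$, the constants $C_{k,n}$ multiply $N$ independent solutions $\chi^{j_k-B}(1+O(\chi))$ of the linearized equation. Every choice of the arbitrary coefficients of the method is thus realized, and no condition is violated.

(c) The hypothesis also holds for $r(x_1)$ when $x_1$ is near $x_0$. The indices are integers, so they are constant, and order zero of (b) gives the Laurent series. ∎

Write $\hat K_k=\partial\hat K/\partial U^{(k)}$ at $x_0$. The polynomials $\hat K_{N-1}$ and $\hat K_{N-2}$ have weights 1 and 2. On $rX^{-B}$ they take values $\kappa_1/X$ and $\kappa_2/X^2$. Vieta's formulae for $R$ give

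$$\sum_k(j_k-B)=\binom N2+\kappa_1,\qquad \sum_k(j_k-B)^2=\sum_{k=0}^{N-1}k^2+2(N-1)\kappa_1+\kappa_1^2+2\kappa_2 . \tag{8}$$

Such sums are used in [4, 10, 14]. For an admissible family define

$$e(r)=\frac1{2N}\sum_{k<l}\left[(j_l-j_k)^2-(l-k)^2\right]. \tag{9}$$

Then $e(r)\ge0$, with equality only if the indices are consecutive. For a principal family $e(r)>0$, because the index $0$ is skipped. Define also the differential polynomial of weight 2

$$Q(U)=\hat K_{N-2}-\frac{N-1}2\,\frac{d}{dX}\hat K_{N-1}+\frac{N-1}{2N}\,\hat K_{N-1}^{\,2}.$$

From (8) and $\sum_{k<l}(s_l-s_k)^2=N\sum s_k^2-(\sum s_k)^2$ we obtain

$$Q(rX^{-B})=e(r)\,X^{-2}. \tag{10}$$

**Lemma 3.** *Let $r$ be polar and let $p=(x_0,0,c)\in P_r$. Then every pole of $U(\cdot,p)$ in $|X|<2$ has order $B$, and its leading coefficient is a family.*

*Proof.* First, $\hat K_{N-1}$ and $\hat K_{N-2}$ are not both zero. Otherwise (8) and (10) would give $e(r)=0$ and the indices $B,\dots,B+N-1$, whereas $-1$ is an index.

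By Lemma 1, the derivatives $\partial U/\partial c_k$ are meromorphic, and they form a fundamental system of the linearized equation. By Fuchs's theorem, $\hat K_{N-1}(U)$ and $\hat K_{N-2}(U)$ have poles of order at most 1 and 2 respectively.

Let $q$ be the order of a pole of $U$.

If $B=1$, the two polynomials are $aU$ and $bU'+b'U^2$. For $q\ge2$ we have $2q>q+1>2$, which forces $a=b=b'=0$. Hence $q=1$.

If $B=2$, they are $0$ and $aU$ with $a\neq0$, so $q\le2$. For $q=1$, $U^{(N)}$ would have a pole of order $N+1$, while every monomial of $\hat K$, being nonlinear, has a pole of order at most $N$. Hence $q=2$.

In both cases the most singular terms of the equation show that the leading coefficient is a root of $H$. ∎

**Lemma 4.** *A principal family which satisfies the classical conditions is polar, with $\tau=(X-a(p))^B$.*

*Proof.* Let $b\in\mathbb C^{N-1}$ be the arbitrary coefficients. Convergence of the Laurent series $u(x;x_1,b)$ is classical [9], and we recall why it is uniform in the parameters.

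In (7), write $w$ as its truncation at degree $M>j_N$ plus $z^Mv$. Then $z\,dv/dz+(M-A_0)v=zG(x_1,b,z,v)$, with $G$ holomorphic. The equivalent equation

$$v(z)=z\int_0^1s^{M-A_0}\,G\big(x_1,b,sz,v(sz)\big)\,ds$$

is a contraction for small $|z|$, uniformly for small $b$ and $x_1-x_0$.

For small $\alpha\ne0$ and small $a$, the function $\alpha^Bu(x_1+\alpha X;\,x_1+\alpha a,\,b)$ solves (5). Its parameter lies in $P_r$, and its only singularity in $|X|<2$ is a pole of order $B$ at $a$.

Its derivatives with respect to $a$ and $b$ have the distinct orders $j_k-B$ at this pole. They are therefore independent solutions of the linearized equation, and $(x_1,\alpha,a,b)\mapsto p$ is locally invertible. Lemma 1 applies, and the form of $\tau$ extends from an open set to $P_r$. ∎

## 3. Negative indices and the confluence of poles

Let $r$ be secondary, and let $-m=j_1\le-2$ be its smallest index. The simplified equation has a unique formal solution

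$$T_r(X)=X^{-B}\Big(r+X^{-m}+\sum_{n\ge2}t_nX^{-nm}\Big). \tag{11}$$

Indeed $R(-m)=0$, and the recursion for $t_n$ divides by $R(-nm)\ne0$. No compatibility condition occurs, whatever the other indices are. The series does not depend on the nondominant terms of (4).

*Definition.* The family $r$ *splits* if $T_r$ is the expansion at infinity of a rational function whose poles all have order $B$. The leading coefficients $s_1,\dots,s_\nu$ at these poles are families, called the *pieces* of $r$.

**Theorem 1.** *The set of polar families is the smallest set of families which contains*

*(i) every principal family satisfying the classical conditions;*

*(ii) every secondary family which splits into pieces belonging to the set.*

*Every family in this set passes the Fuchsian perturbative test at all orders.*

In practice one draws an arrow from each secondary family to each of its pieces. Then $r$ is polar if and only if every chain of arrows starting at $r$ ends, after finitely many steps, at a principal family satisfying the classical conditions. There are at most $N/B$ families.

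The proof rests on the following gluing property.

**Lemma 5.** *Let $p^*=(x_0,0,c^*)\in P_r$. Suppose that $V=U(\cdot,p^*)$ is meromorphic in $|X|<2$, and that its poles $a_1,\dots,a_\nu$ have order $B$ and leading coefficients $s_1,\dots,s_\nu$. Then $r$ is polar if and only if all the $s_l$ are polar, and in that case*

$$\delta(r)=\delta(s_1)+\dots+\delta(s_\nu). \tag{12}$$

*Proof.* Choose $\eta>0$ so that the closed discs $|X-a_l|\le2\eta$ are disjoint and lie in $|X|<1$. Let $\Sigma$ be the closed unit disc minus the open discs $|X-a_l|<\eta$. Join $1$ to each $a_l+\eta$ by simple arcs in $\Sigma$ which meet only at $1$.

For $p$ near $p^*$, the solution $U(\cdot,p)$ can be continued along these arcs and throughout $\Sigma$ cut along them. The function

$$U_l(Y)=\eta^B\,U(a_l+\eta Y,p)$$

solves (5) with $(x_1,\alpha)$ replaced by $(x_1+\alpha a_l,\alpha\eta)$. Let $\psi_l(p)$ be its parameter. The map $\psi_l$ is a local biholomorphism, because continuation of Cauchy data along an arc is invertible. Since $\eta^BV(a_l+\eta Y)\to s_lY^{-B}$ as $\eta\to0$, we may assume that $\psi_l(p^*)\in P_{s_l}$.

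If $r$ is polar, then $U_l$ is meromorphic in $|Y|<2$ for an open set of parameters. By Lemma 1, $s_l$ is polar.

Conversely, suppose that all the $s_l$ are polar. For $p$ near $p^*$, $U$ extends meromorphically to each disc $|X-a_l|<2\eta$. Its determinations on the two sides of the $l$-th cut therefore agree near $a_l+\eta$. By uniqueness for the Cauchy problem they agree along the whole cut. So $U$ is single valued on $\Sigma$ and meromorphic in $|X|<2$, for all $p$ near $p^*$. By Lemma 1, $r$ is polar.

For such $p$, all poles lie in the small discs. Outside a nowhere dense set, their total multiplicity is $\delta(s_l)$ in the $l$-th disc and $\delta(r)$ altogether. This is (12). ∎

*Proof of Theorem 1.* The families in (i) are polar by Lemma 4.

Let $r$ split into polar pieces. The rescaled function $V=\lambda^{-B}T_r(X/\lambda)$ solves the simplified equation and has the same leading coefficients at its poles as $T_r$. It tends to $rX^{-B}$ on the annulus as $\lambda\to0$, so its parameter lies in $P_r$ for small $\lambda$. By Lemma 5, $r$ is polar. Hence every family in the set is polar.

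Conversely, let $r$ be polar. We argue by induction on $\delta(r)$. By Lemma 2, $r$ is admissible, and it falls under (i) if it is principal.

If $r$ is secondary, uniqueness of (11) gives

$$T_r=X^{-B}\,\Phi(X^{-m},0,\dots,0),$$

so $T_r$ converges for large $|X|$. For small $\lambda$, the function $V=\lambda^{-B}T_r(X/\lambda)$ is holomorphic in $|X|>\frac12$, including infinity, and its parameter lies in $P_r$. It is then also meromorphic in $|X|<2$, hence rational. By Lemma 3, $r$ splits, and by Lemma 5 its pieces are polar.

The function $T_r$ has a pole different from $0$, since otherwise it would equal $rX^{-B}$. Its set of poles is invariant under the $m$-th roots of unity. Therefore

$$\nu\ge m\ge2 . \tag{13}$$

By (12), $\delta(s_l)<\delta(r)$ for every $l$. The pieces belong to the set by induction, and so does $r$.

The last assertion is Lemma 2(b). ∎

**Corollary.** *Suppose that all solutions of the simplified equation are meromorphic in $\mathbb C$. If the principal families of (4) satisfy the classical conditions, then all families of (4) are polar. In particular, the secondary families impose no further condition on the nondominant terms, at any perturbation order.*

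*Proof.* Regard the simplified equation as an equation of type (4). Its families are polar by Lemma 1. By Theorem 1 they are admissible, the secondary ones split, and all chains of arrows end at principal families. These facts involve only the simplified equation, so Theorem 1 applies to (4). ∎

*Remark.* The stationary equations of the KdV hierarchy have meromorphic solutions [16]. The corollary thus covers every member of that hierarchy with arbitrary nondominant terms added, whether or not the resulting equation is known to be integrable.

## 4. The number of poles

Let $r_1,r_2,\dots$ be the principal families. For a polar family $r$, define integers $d_i(r)\ge0$ by

$$d_i(r_k)=\delta_{ik},\qquad d_i(r)=\sum_l d_i(s_l),$$

where the sum runs over the pieces of $r$. Put $d(r)=\sum_id_i(r)$.

**Theorem 2.** *Let $r$ be polar.*

*(a) For $p$ outside a proper analytic subset of $P_r$, the solution has exactly $d(r)$ poles in $|X|<2$, all of order $B$.*

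*(b) If $r$ is secondary, the number $\nu$ of its pieces satisfies $m\le\nu\le d(r)$.*

*(c) If $B=1$, then*

$$r=\sum_i d_i(r)\,r_i . \tag{14}$$

*(d) If no principal family has the index $1$, then*

$$e(r)=\sum_i d_i(r)\,e(r_i),\qquad e(r_i)>0 . \tag{15}$$

*Proof.* We use induction along the arrows, with the notation of Lemma 5.

(a) For a principal family this is Lemma 4. For a secondary family, induction shows that $\tau=\sigma^B$, with $\sigma$ monic, squarefree and of degree $d(r)$, for $p$ in a dense subset of a neighbourhood of $p^*$. Being a $B$-th power is an algebraic condition on the coefficients of $\tau$, so $\tau=\sigma^B$ on all of $P_r$. The discriminant of $\sigma$ is not identically zero, and (a) follows.

(b) Use (13) and $d(s_l)\ge1$.

(c) The residue theorem for $T_r$ gives $r=\sum_ls_l$.

(d) On the connected slice $x_1=x_0$, $\alpha=0$ of $P_r$, define

$$I_k(p)=\frac1{2\pi i}\oint_{|X|=1}X^k\,Q(U)\,dX,\qquad k=0,1 .$$

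We prove that $I_0\equiv0$ and $I_1\equiv e(r)$, together with (15).

Let $r$ be principal. By Lemma 4, $U=g/(X-a)^B$. On the slice, the leading coefficient $g(a(p),p)$ is a root of $H$ which depends continuously on $p$, so it equals $r$. Since $R(1)\ne0$, the next Laurent coefficient vanishes. By (10),

$$Q(U)=e(r)(X-a)^{-2}+O(1),$$

and $Q(U)$ has no other singularity in the disc. This gives the claim.

Let $r$ be secondary and let $p$ be near $p^*$ in the slice. Replace the unit circle by the circles $|X-a_l|=\eta$. The maps $\psi_l$ preserve the slices, and $Q$ has weight 2, so

$$I_0(p)=\eta^{-1}\sum_lI_0(\psi_lp)=0,$$

$$I_1(p)=\sum_l\left[a_l\eta^{-1}I_0(\psi_lp)+I_1(\psi_lp)\right]=\sum_le(s_l).$$

These identities extend to the whole slice. At $p=p_r$, (10) gives $I_1=e(r)$. Hence $e(r)=\sum_le(s_l)$, which completes the induction. ∎

*Remark.* The solvability of (14) or (15) in nonnegative integers is a necessary condition for all movable singularities to be poles. It can be checked from the leading coefficients and the indices alone.

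## 5. The finite method

If there is no principal family, then no family is polar, by Theorem 1. Otherwise, assume that one of the following holds.

- **(H1)** No principal family has the index $1$. Put $\ell(r)=e(r)$.
- **(H2)** $B=1$, and there is $\omega\in\mathbb C$ with $\operatorname{Re}(\omega r_i)>0$ for every principal family. Put $\ell(r)=\operatorname{Re}(\omega r)$.

Hypothesis (H2) holds in particular when $B=1$ and there is only one principal family. For a secondary family put

$$D(r)=\left\lfloor \ell(r)\big/\min_i\ell(r_i)\right\rfloor .$$

The method has four steps.

1. Compute the families and their indices. Reject those which are not admissible.
2. Check the classical conditions for the principal families. Reject those which fail.
3. For each secondary family, reject it if $D(r)<m$. Otherwise put $M=BD(r)$ and compute $T_r$ down to the power $X^{-2M}$. Solve the $M$ linear equations for a nonzero polynomial $q$ of degree at most $M$ such that $qT_r=f+O(X^{-M-1})$, with $f$ a polynomial. Reject $r$ unless $f/q$ solves the simplified equation, equals $rX^{-B}+X^{-B-m}+O(X^{-B-m-1})$ at infinity, and has only poles of order $B$.
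4. Draw arrows from each remaining secondary family to the leading coefficients at the poles of $f/q$. Accept a family if no chain starting from it meets a rejected family or a cycle.

**Theorem 3.** *Under (H1) or (H2), the accepted families are exactly the polar ones. They satisfy the no-log conditions at every perturbation order. If some family is not accepted, then (4) has a movable singularity which is not a pole.*

*Proof.* Suppose that $r$ survives step 3. The expansion of $f/q$ at infinity is a formal solution which agrees with $T_r$ down to the smallest index. Since $R(j)\ne0$ for $j<-m$, it equals $T_r$. So $r$ splits, and the arrows are the correct ones.

Conversely, let $r$ be polar and secondary. By Theorem 2,

$$m\le\nu\le d(r)\le D(r).$$

Hence $T_r=f_0/q_0$ with $\deg q_0=B\nu\le M$. The polynomial $qf_0-fq_0=q_0(qT_r-f)$ is $O(X^{-1})$, so it vanishes. Thus $f/q=T_r$, and $r$ survives step 3.

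Theorem 1 now identifies the accepted families with the polar ones and gives the second assertion. The third follows from the observation made after Lemma 1. ∎

If the coefficients of $K$ lie in $\overline{\mathbb Q}(x)$ and $x_0$ is algebraic, every step is an exact computation with algebraic numbers and algebraic functions. The method is then an algorithm in the strict sense.

*Remark.* If neither (H1) nor (H2) holds, one can run step 3 with $M=1,2,\dots$ for all secondary families in parallel. By Theorem 1 every polar family is still certified after finitely many steps, but we have no bound at which to reject the others.

### 5.1 An example with double poles

For equation (1), $Q=18U$ and $e(r)=18r$. Hypothesis (H1) holds, and $D(5)=5=m$. Substitution verifies that

$$T_5=-\frac{d^2}{dX^2}\log\Big(X^5-\frac1{30}\Big)=5X^{-2}+X^{-7}+\cdots$$

solves the simplified equation. It has five double poles, each with leading coefficient $1$.

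So, whatever the nondominant terms, the classical conditions at the indices $3,4,8$ of the family $r=1$ imply all the conditions of the family $r=5$. These include its conditions at the indices $8$ and $12$ at order zero, and those at every order $n\ge1$. The latter family is a confluence of five poles.

### 5.2 An example with residues of both signs

For equation (2), (H2) fails but (H1) holds, with $e(r)=10r^2$. For $r=2$, the relations (14) and (15) read $d_+-d_-=2$ and $d_++d_-=4$. They predict three poles of residue $1$ and one of residue $-1$. Indeed

$$T_{2}=\frac{3X^2}{X^3-1/3}-\frac1X,\qquad T_{-2}=\frac1X-\frac{3X^2}{X^3+1/3}$$

solve the simplified equation. Once both families $r=\pm1$ satisfy the classical conditions, the families $r=\pm2$ impose nothing more at any order.

### 5.3 An example which no logarithm can detect

Equation (3) has the single principal family $r_1=(k-6)/2>0$, so (H2) holds. The other two families are negative and violate (14). They are rejected without computing any series.

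The equation therefore has movable singularities other than poles, a fact which Chazy obtained by integrating it. For $k=2,3,4,5$, the same relation requires $d(-6)=12/(6-k)=3,4,6,12$.

## 6. Conclusion

For polynomial equations of any order, a family with negative indices is polar exactly when it splits, through finitely many rational solutions of the simplified equation, into principal families which pass the classical test. Its infinitely many no-log conditions then follow from finitely many classical ones. Under (H1) or (H2), polarity is decided by one Padé approximant of explicit degree for each secondary family.

Three limitations remain. A rejected family may still be free of logarithms, as in (3), and for such families the method of [2, 3] still has no stopping rule. We have no degree bound when both (H1) and (H2) fail. Finally, the results are local, and we do not claim that an equation whose families are all polar has the PP.
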